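# Linear sensitivity to the $\mathcal{CP}$-odd top-Yukawa coupling in single top-Higgs production

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent SMEFT study of the top-Higgs sector found that $\mathcal{CP}$-odd asymmetries add nothing to the constraints from quadratic terms in $\mathcal{CP}$-even observables. We show that in $thj$ production the interference carries far more information than such asymmetries extract. We construct two weighted $\mathcal{CP}$-odd observables and obtain their means and variances in closed form. At benchmark points with $M_{th}$ between 340 GeV and 1.6 TeV, the better of the two needs 3 to 290 times less luminosity than the best $thj$ asymmetry of that study. For $pp$ events with $M_{th}\ge340$ GeV and $M_{thj}\ge3M_{th}$, we prove that the Fisher information on $\kappa\sin\alpha$ is at least $1/8$ of the quadratic cross section, for arbitrary parton luminosities. In the large-mass limit this ratio lies between 1.94 and 2. It never exceeds $4/3$ for the optimised spin observables proposed so far, and it tends to zero for every counting asymmetry. All results are analytic and refer to the leading-order signal.

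## 1 Introduction

Baryogenesis requires more $\mathcal{CP}$ violation than the Standard Model (SM) provides, and the large top-Yukawa coupling is a natural place to look for it. The LHC probes its phase $\alpha$ directly in $t\bar th$ and $thj$ production. ATLAS excludes $|\alpha|>38^\circ$ at 95% CL [1], and a reach of $13^\circ$ at 68% CL has been projected for the HL-LHC [2]. That reach comes almost entirely from terms quadratic in the $\mathcal{CP}$-odd coupling. Such terms cannot establish $\mathcal{CP}$ violation or fix the sign of $\alpha$.

Miralles, Peters, Vryonidou and Winter [3] compared many $\mathcal{CP}$-odd asymmetries in both processes within the Standard Model Effective Field Theory (SMEFT). They obtained limits about an order of magnitude weaker than those from $\mathcal{CP}$-even observables. This leaves open how much of the weakness is intrinsic to the interference and how much is due to the observables chosen.

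Several works bear on this question. Barger, Hagiwara and Zheng [4] derived the $thj$ helicity amplitudes, observed that the top quark is produced in a pure spin state, and proposed azimuthal and polarisation asymmetries. Faroughy, Kamenik, Košnik and Smolkovič [5] optimised a weighted lepton moment, analytically for $Wb\to th$ and numerically for $pp\to thj$. Matrix-element and machine-learning methods approximate the full likelihood numerically [2, 6]. The use of angular information to recover a suppressed interference is familiar from other processes [7].

In this work we bound, from above and below, the information contained in the $thj$ interference. We give simple observables that attain the lower bound without knowledge of the flavour or direction of the initial quark. We also prove that the observables of Refs. [3, 5] and the polarisation asymmetries of Ref. [4] fall short of the optimum at large mass. To our knowledge these bounds and observables are new. They improve the parton-level sensitivity at linear order; we do not derive a new detector-level limit.

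Sec. 2 defines the figure of merit and derives the amplitude. Sec. 3 constructs the observables and compares them with asymmetries. Sec. 4 gives the bounds for $pp$ collisions, and Sec. 5 concludes.

## 2 Theoretical framework

### 2.1 Couplings and figure of merit

We use

$$\mathcal L=-\frac{m_t}{v}\,\bar t\,(c+i\tilde c\gamma_5)\,t\,h,\qquad c=\kappa\cos\alpha,\qquad \tilde c=\kappa\sin\alpha=-\frac{v^3}{\sqrt2\,m_t}\frac{C^I_{t\varphi}}{\Lambda^2}.$$

For $c=1$ the cross section is exactly $d\sigma=d\sigma_{\rm SM}+\tilde c\,d\sigma_{\rm int}+\tilde c^2d\sigma_{\rm quad}$.

Summing an observable $O$ over the events in a luminosity $L$ measures $\tilde c$, near the SM, with variance $1/(LF)$, where

$$F[O]=\frac{\left(\int O\,d\sigma_{\rm int}\right)^2}{\int O^2\,d\sigma_{\rm SM}}\;\le\;I\equiv\int\frac{(d\sigma_{\rm int})^2}{d\sigma_{\rm SM}} . \tag{1}$$

We call the two integrals in $F$ the slope and the variance. The Fisher information $I$ is attained by the optimal observable $d\sigma_{\rm int}/d\sigma_{\rm SM}$ [8]. By the Cauchy–Schwarz inequality, $F$ for a union or mixture of event classes is at most the sum of its values for the classes.

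We consider $t$-channel production at leading order, with massless $b$ and light quarks, SM decays and a leptonically decaying top quark. We apply no cuts beyond those stated. Numbers are direct evaluations of the formulae below with $m_t=172$, $m_h=125$ and $m_W=80.4$ GeV.

### 2.2 Production amplitude

For $q(p_1)\,b(p_b)\to q'(p_j)\,t(p_t)\,h(p_h)$, let $s=M_{th}^2$, $\hat s=M_{thj}^2$ and $Q^2=2p_1\cdot p_j$. We define

$$\tau=\frac{m_t^2}{s},\quad \lambda^2=\frac{Q^2}{s},\quad u=\frac{Q^2}{m_W^2},\quad \rho=\frac{2m_W^2}{m_t^2},\quad r=1-\frac{s}{\hat s},\quad y=r-(1-r)\lambda^2 .$$

In the $th$ rest frame we take $\vec p_b$ along $-z$ and the transverse momentum of the jet along $+x$. Then $p_t=\sqrt s\,(x_t,\eta\,\vec n)$, with $\vec n$ a unit vector and

$$x_t=\frac{s+m_t^2-m_h^2}{2s},\qquad x_h=1-x_t,\qquad \eta^2=x_t^2-\tau,\qquad \nu\equiv\frac{\eta^2}{3}.$$

We also write $\xi=x_t+\eta n_z$, $\tilde\xi=x_t-\eta n_z$ and $\epsilon=\eta(n_x+in_y)$. These satisfy $\xi\tilde\xi-|\epsilon|^2=\tau$ and $\tau\le\xi\le1$. The central quantity is the ratio of the two propagator denominators,

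$$d=\frac{m_W^2-(p_t-p_b)^2}{s-m_t^2}=\frac{\xi(1+\lambda^2)-\tau(1-\rho/2)}{1-\tau}\;\ge\;\xi\left(\lambda^2+\frac\rho2\right). \tag{2}$$

Let $J^\mu$ be the conserved light-quark current. In unitary gauge, and after using the Dirac equation, the two diagrams give

$$\mathcal M\propto\frac{\bar u_t\left\{\left[(c-i\tilde c)\not p_h+2c\not p_t\right]\not J-\left(\rho\not p_t\not J+2p_h\cdot J\right)/d\right\}P_Lu_b}{(1+u)(s-m_t^2)} .$$

With $p^\pm=p^0\pm p^z$, the components $(p^+,p^x,p^-)$ of $p_1$ and $p_j$ are $p_1^+(1,\lambda\sqrt y,\lambda^2y)$ and $p_1^+(y,\lambda\sqrt y,\lambda^2)$, where $p_1^+=\hat s/[\sqrt s(1+\lambda^2)]$. The left-handed spinors $(-\sqrt{p^-},\sqrt{p^+})$ then give

$$(J^+,\;J^-,\;J^x+iJ^y,\;J^x-iJ^y)=2p_1^+\,(\sqrt y,\;\lambda^2\sqrt y,\;\lambda a_1,\;\lambda a_2).$$

Here $(a_1,a_2)=(1,y)$ for an initial quark. For an antiquark $J$ is conjugated, so $(a_1,a_2)=(y,1)$.

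The $b$ spinor is proportional to $f=(1,0)^T$. In the chiral representation, the amplitude for the two top spin states becomes

$$\psi=B\left[c\,(1+T)e-i\tilde c\,(1-T)e-\frac{\rho\,Te+Zf}{d}\right], \tag{3}$$

where

$$e=(\sqrt y,\lambda a_1)^T,\qquad T=x_t-\eta\,\vec n\cdot\vec\sigma,\qquad B=(x_t+\eta\,\vec n\cdot\vec\sigma)^{1/2},\qquad B^2T=\tau,$$

$$Z=\sqrt y\,\big[1-\tilde\xi+\lambda^2(1-\xi)\big]+\lambda(a_1\bar\epsilon+a_2\epsilon).$$

This is a compact form of the amplitude studied in Ref. [4].

Let $\vec\ell$ be the lepton direction in the top rest frame, reached by a pure boost, and let $\chi$ be the unit spinor polarised along $\vec\ell$. The lepton has unit analysing power. Including flux and phase space,

$$d\hat\sigma\propto\frac{s\,\eta\,ds}{(s-m_t^2)^2}\;\frac{du}{(1+u)^2(1+\lambda^2)}\;\frac{d\Omega_n}{4\pi}\frac{d\Omega_\ell}{4\pi}\;2|\chi^\dagger\psi|^2 . \tag{4}$$

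Eq. (4) is invariant under $(n_y,\ell_y,\tilde c)\to-(n_y,\ell_y,\tilde c)$. Together with $\mathcal{CP}$, this shows that it also describes the charge-conjugate processes, with the same $\tilde c$.

We write $\psi=\psi_0-i\tilde cX$ at $c=1$, with $X=B(1-T)e$. A *cell* is a choice of $s$, $Q^2$, $y$ and light-quark type, and $\langle\cdot\rangle$ is the average over $\vec n$ in a cell. Cell quantities are quoted without the prefactors of Eq. (4). In particular,

$$\langle|X|^2\rangle=N\,(y+\lambda^2a_1^2),\qquad N=x_t(1+\tau)-2\tau\le\tfrac12(1-\tau)^2. \tag{5}$$

## 3 $\mathcal{CP}$-odd effects in differential distributions

### 3.1 Optimal observable

In a given cell the optimal observable is

$$O_{\rm opt}=2\,{\rm Im}\,\frac{\chi^\dagger X}{\chi^\dagger\psi_0}. \tag{6}$$

Its information can be integrated exactly over the lepton direction. Consider any perturbation $\psi_0+C\psi_1$, and choose a spin basis in which $\psi_0=(R,0)$ with $R>0$, and $\psi_1=(\beta_1,\beta_2)$. For $\chi=(\cos\frac\theta2,e^{i\varphi}\sin\frac\theta2)$, the integrand of $I$ is $8\,[{\rm Re}(\beta_1\cos\frac\theta2+\beta_2e^{-i\varphi}\sin\frac\theta2)]^2$. Its average is $4({\rm Re}\,\beta_1)^2+2|\beta_2|^2$, so

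$$I=\left\langle\frac{4({\rm Re}\,\psi_0^\dagger\psi_1)^2+2|\det(\psi_0,\psi_1)|^2}{|\psi_0|^2}\right\rangle\le4\,\sigma_{\rm quad}. \tag{7}$$

The factor 2 reflects the known fact that an isotropic measurement on a pure state yields half of its quantum Fisher information [9]. See Ref. [10] for related collider applications.

The lepton-dependent part of the interference is $\vec\ell\cdot\vec V$, with $\vec V=2\,{\rm Re}\,\psi_0^\dagger\vec\sigma\psi_1$ and $|\vec V|^2=4R^2[({\rm Re}\,\beta_1)^2+|\beta_2|^2]$. Let $\vec w$ be any function of the production kinematics. The observable $\vec w\cdot\vec\ell$ has slope $\vec w\cdot\vec V/3$ and variance $R^2|\vec w|^2/3$. The observable $|\vec w|\,{\rm sgn}(\vec w\cdot\vec\ell)$ has slope $\vec w\cdot\vec V/2$ and variance $R^2|\vec w|^2$. Therefore

$$F[\vec w\cdot\vec\ell\,]\le\min\left(\tfrac23I,\ \tfrac43\sigma_{\rm quad}\right),\qquad F\big[|\vec w|\,{\rm sgn}(\vec w\cdot\vec\ell\,)\big]\le\min\left(\tfrac12I,\ \sigma_{\rm quad}\right). \tag{8}$$

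The first class contains the optimised $thj$ observable of Ref. [5] and the polarisation $P_2$ of Ref. [4]. The second contains the polarisation asymmetries of Ref. [3]. In every cell, Eq. (6) improves on them by at least a factor $3/2$ and $2$ in luminosity, whatever axes and weights are used.

The bounds in terms of $\sigma_{\rm quad}$ are additive, so they also hold in $pp$ collisions. The derivation uses only the purity of the top state. It therefore applies equally to $O_{tW}$, $O_{\varphi W}$ and $O_{\varphi\widetilde W}$ in the production.

### 3.2 Weighted observables

The SM rate is concentrated at small $d$, near the pole of the exchanged $W$. Elsewhere the two diagrams largely cancel [4, 11]. The amplitude $X$ has neither the pole nor the cancellation, so most events dilute a counting asymmetry. We therefore propose

$$O_T=d\;{\rm sgn}(n_y),\qquad O_L=d\;\ell_y . \tag{9}$$

The weight $d$ also removes all denominators, since $d\,\psi_0=B\Phi$ with

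$$\Phi=[d+(d-\rho)T]\,e-Zf .$$

**Triple product.** The slope is $S_T=2\langle{\rm sgn}(n_y)\,{\rm Im}\,\Phi^\dagger(B^2-\tau)e\rangle$. Since $T$ and $B^2$ are commuting Hermitian matrices, only $Z$ contributes:

$${\rm Im}\,\Phi^\dagger(B^2-\tau)e=\lambda\sqrt y\,\eta\,n_y\left[a_1\big(1-\tilde\xi+\lambda^2(1-\xi)\big)+(a_2-a_1)(\xi-\tau)+2\lambda\sqrt y\,\eta\,n_x\right]. \tag{10}$$

Using $\langle|n_y|\rangle=1/2$, we obtain

$$S_T=\lambda\sqrt y\,\eta\left[a_1(1+\lambda^2)x_h+(a_2-a_1)(x_t-\tau)\right]. \tag{11}$$

The argument holds for any $c$. Hence $\int O_T\,d\sigma=\tilde c\,S_T$ to all orders in both Yukawa couplings, and $O_T$ measures $\kappa\sin\alpha$, including its sign, independently of $\kappa\cos\alpha$.

**Polarisation angle.** The averages in Appendix A give

$$S_L=\tfrac23\lambda\sqrt y\left[a_1(1+\lambda^2)\,j+(a_2-a_1)\,\nu(1+\sqrt\tau)\right], \tag{12}$$

$$j=\sqrt\tau\left(\tfrac23x_h^2+\nu+\frac{4\nu}{1-\tau}\right)+\tfrac13(x_t-\tau)x_h .$$

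**Variances.** Define $\delta=d-\xi$, $\gamma=d-1+\tilde\xi-\lambda^2(1-\xi)$ and $f'=(0,1)^T$. Then

$$\Phi=\sqrt y\,[\gamma+(d-\rho)T]f+\lambda a_1[\delta+(1+d-\rho)T]f'-\lambda a_2\,\epsilon f . \tag{13}$$

The three terms do not interfere after the azimuthal average. The variances of $O_T$ and $O_L$ are thus $H$ and $H/3$, where

$$\begin{aligned}H=\Big\langle\;&y\left[\xi\gamma^2+2\tau\gamma(d-\rho)+\tau\tilde\xi(d-\rho)^2\right]+\lambda^2a_2^2\,\xi(\xi\tilde\xi-\tau)\\&+\lambda^2a_1^2\left[\tilde\xi\delta^2+2\tau\delta(1+d-\rho)+\tau\xi(1+d-\rho)^2\right]\Big\rangle .\end{aligned} \tag{14}$$

The integrand is cubic in $n_z$, so $H$ equals the mean of its values at $n_z=\pm1/\sqrt3$.

### 3.3 Asymmetries

The $thj$ asymmetry most sensitive to $\tilde c$ in Ref. [3] is built from $\vec p_h\cdot(\vec p_t\times\vec p_j)$ in the laboratory frame. By momentum conservation this equals $(\vec p_1+\vec p_b)\cdot(\vec p_t\times\vec p_j)$. Its sign is ${\rm sgn}(n_y)$ times a sign fixed by the longitudinal boost, and the latter can only dilute the effect. We therefore compare with the more favourable $O_A={\rm sgn}(n_y)$, which is the azimuthal asymmetry of Ref. [4].

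Take the forward-jet limit $y=1$, where quarks and antiquarks have the same amplitude. Write $d=d_0+d_1n_z$ and $D=(d_0^2-d_1^2)^{1/2}$. Dividing Eq. (10) by $d$ and averaging gives

$$S_A=2\lambda\eta\left[\frac{x_h(1+\lambda^2)}{d_0+D}-\frac{\eta(1-\lambda^2)\,d_1}{2(d_0+D)^2}\right].$$

The variance is $\langle|\psi_0|^2\rangle$. It follows from dividing the integrand of Eq. (14) by $d^2$ and using $\langle d^{-2}\rangle=D^{-2}$ and $\langle d^{-1}\rangle=\frac1{2d_1}\ln\frac{d_0+d_1}{d_0-d_1}$.

Applying the Cauchy–Schwarz inequality to each term of Eq. (7), with the determinant from Appendix A, also bounds the optimum at $y=1$:

$$I\ge\frac{\lambda^2(1+\lambda^2)^2\,(2\tau g^2+\eta^2x_h^2)}{H},\qquad g=x_h^2+\nu+\frac{4\nu}{1-\tau}. \tag{15}$$

| $M_{th}$ [GeV] | $\sigma_{\rm SM}$ | $F[O_A]$ | $F[O_T]$ | $F[O_L]$ | $I$, Eq. (15) | Gain |
|---|---|---|---|---|---|---|
| 340 | 0.55 | 0.120 | 0.108 | 0.379 | $\ge0.59$ | 3.2 |
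| 424 | 0.81 | 0.056 | 0.167 | 0.380 | $\ge0.59$ | 6.8 |
| 620 | 1.23 | 0.016 | 0.272 | 0.353 | $\ge0.57$ | 22 |
| 1600 | 1.63 | 0.0016 | 0.467 | 0.213 | $\ge0.54$ | 290 |

**Table 1.** Cell quantities in units of $\sigma_{\rm quad}$, for $Q=m_W$ and $y=1$, at the $M_{th}$ bin edges of Ref. [3]. The gain is the larger of $F[O_T]$ and $F[O_L]$ divided by $F[O_A]$.

Tab. 1 shows that the asymmetry loses its sensitivity rapidly as the mass grows, whereas the weighted observables retain theirs. The polarisation observable is the better one at low mass and the triple product at high mass.

## 4 Constraints on the $\mathcal{CP}$-odd coupling

### 4.1 Experimental observables

In $pp$ collisions neither the light-quark type nor its parent beam is known. We reconstruct both initial momenta from the final state and call $p_1$ the one with the smaller product with $p_j$. After integrating over the longitudinal boost, the two beam assignments have equal luminosities. We allow the luminosity of each flavour channel to be any non-negative function of $s$ and $\hat s$.

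With all variables computed from this assignment, we define

$$O=K(s,\hat s)\;\theta(9-u)\,\frac{\sqrt{u(1+\lambda^2)}}{1+u}\times\begin{cases}O_L,&M_{th}\le620\text{ GeV},\\ O_T,&M_{th}>620\text{ GeV}.\end{cases} \tag{16}$$

The normalisation $K$ is given in Appendix B and does not involve the parton distributions. We prove there that, in any region of $(M_{th},M_{thj})$ with $M_{th}\ge340$ GeV and $M_{thj}\ge3M_{th}$,

$$\boxed{\;\tfrac18\,\sigma_{\rm quad}\le F[O]\le I\le4\,\sigma_{\rm quad}\;} \tag{17}$$

The bound includes both top charges, all flavour channels and the wrongly assigned events. Here $\sigma_{\rm quad}$ is integrated over all $Q^2$ and all angles.

### 4.2 Large invariant mass

At large mass the bounds become nearly sharp. For $\tau\to0$ at fixed $r\in(0,1)$, and for any flavour composition, we show that

$$2-\frac{1-r}{2\sqrt r}\le\liminf\frac{I}{\sigma_{\rm quad}}\le\limsup\frac{I}{\sigma_{\rm quad}}\le2,\qquad \frac{F[O]}{\sigma_{\rm quad}}\to0\ \text{ whenever }|O|\equiv1. \tag{18}$$

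For $M_{thj}\ge3M_{th}$ the lower bound exceeds 1.94. By Eq. (8), the $pp$ optimum then beats every weighted lepton moment, including that of Ref. [5], by a factor of at least 1.45. Its advantage over any asymmetry that counts all events with weight $\pm1$ grows without bound.

**Optimal observable.** The matrices $B$ and $\xi^{-1/2}\begin{pmatrix}\xi&\bar\epsilon\\0&\sqrt\tau\end{pmatrix}$ have the same Gram matrix. They therefore differ by a flavour-independent change of spin basis, which we now make. At fixed $\omega=Q^2/m_t^2$ and fixed angles we have $y\to r$, and both $\delta$ and $\gamma$ are $O(\tau)$. Eq. (13) gives

$$\psi_0=-\frac{\sqrt\tau\,\epsilon}{\xi^{3/2}}\begin{pmatrix}\sqrt\omega\,a_2\,\xi\\ \sqrt r\,(\xi-\rho)\end{pmatrix}+O(\tau),\qquad X=\begin{pmatrix}\sqrt{r\xi}\\0\end{pmatrix}+O(\sqrt\tau).$$

Wrongly assigned events have a true $Q^2$ of order $s$ and a bounded $\psi$ at generic angles. Their density is $O(\tau^2)$ and drops out of the limit.

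Let $A$ and $\Sigma^2$ be the mean and variance of $\chi^\dagger\psi_0$ over the flavour channels. The phase of $\epsilon$ is uniformly distributed and appears only as an overall phase of $A$. Averaging over it, the limiting integrand of $I$ is that of $2\sigma_{\rm quad}$ multiplied by

$$\frac{|A|^2}{|A|^2+\Sigma^2}=1-\frac{\varsigma}{|1+\zeta|^2+\varsigma}.$$

Here $\zeta$ is the ratio of the lower to the upper contribution to $A$, and its phase is uniform in the lepton azimuth. The number $\varsigma$ is the variance of $a_2\in\{r,1\}$ divided by its squared mean, so $\varsigma\le(1-r)^2/(4r)$.

The phase average of the last fraction is

$$\frac{\varsigma}{\sqrt{(|\zeta|^2-1+\varsigma)^2+4\varsigma}}\le\frac{\sqrt\varsigma}{2}\le\frac{1-r}{4\sqrt r}.$$

Fatou's lemma now gives the lower bound in Eq. (18). If the flavour fractions vary with $\tau$, we apply it along convergent subsequences.

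For the upper bound we reveal the flavour and the beam, which can only increase $I$ and sets $\varsigma=0$. Dominated convergence applies because $|X|^2\le1+\lambda^2$, and the limit is $2\sigma_{\rm quad}$.

**Counting asymmetries.** For $|O|\equiv1$, in each cell,

$$F\le\frac{4\langle|\psi_0||X|\rangle^2}{\langle|\psi_0|^2\rangle}\le\frac{4H\,\langle|X|^2/d^2\rangle}{\langle|\psi_0|^2\rangle}.$$

We estimate the three factors:

- Eq. (14) gives $H=O(\tau)$.
- The azimuthal average of $|X|^2$ is at most $\xi+\tau+2\lambda^2\le2(1+\omega)\xi$. With Eq. (2), $\langle|X|^2/d^2\rangle=O(\ln(1/\tau))$.
- The lower component of $\psi_0$ contributes at least $\tau y(d-\rho)^2|\epsilon|^2/(\xi d^2)$ to the azimuthal average of $|\psi_0|^2$. This is of order $1/\tau$ for $2\tau\le\xi\le3\tau$, so $\langle|\psi_0|^2\rangle$ stays bounded away from zero.

Hence $F=O(\tau\ln(1/\tau))$ in each cell. Subadditivity and dominated convergence complete the proof of Eq. (18).

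### 4.3 Expected sensitivity at the LHC

The comparisons in this subsection use published numerical inputs and are indicative only. At 13 TeV, Ref. [12] gives $\sigma_{\rm SM}=74$ fb and $\sigma_{\rm quad}=1.00\,\sigma_{\rm SM}$ for $thj$, and $\sigma_{\rm SM}=506$ fb for $t\bar th$.

**Comparison with the rate.** At $c=1$, a rate measurement has squared significance $L\tilde c^4\sigma_{\rm quad}^2/\sigma_{\rm SM}$. On the same events, Eq. (16) gives at least $L\tilde c^2\sigma_{\rm quad}/8$. The $\mathcal{CP}$-odd observable is thus the stronger test whenever $\tilde c^2<\sigma_{\rm SM}/(8\sigma_{\rm quad})$. For the inclusive ratio of cross sections this means $|\tilde c|\lesssim0.35$.

**Comparison with $t\bar th$.** The best $t\bar th$ asymmetry for $\tilde c$ in Ref. [3] uses $\hat p_t\cdot(\hat p_{e^-}\times\hat p_{e^+})$ in the $t\bar t$ frame. Up to a sign, it is the asymmetry $\mathcal A(\epsilon_1)$ of Ref. [13], whose slope has magnitude $0.057\pm0.006$ at 14 TeV. With a leptonic branching ratio of 0.21 per top quark, this corresponds to $F\approx0.07$ fb.

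Eq. (17) gives $F\ge1.9\,f_{\rm sel}$ fb, where $f_{\rm sel}$ is the fraction of $\sigma_{\rm quad}$ passing our mass cuts. At equal efficiencies, $thj$ is therefore the better linear probe once $f_{\rm sel}$ exceeds about 4%. We have not computed $f_{\rm sel}$ with realistic parton distributions. As a rough guide, a luminosity $dL/d\hat s\propto\hat s^{-2}$ with a partonic rate proportional to $r$ gives about 20%.

**Efficiency.** Present efficiencies are far from equal. The one assumed in Ref. [3], $8.2\times10^{-6}$, leaves about two effective $thj$ events at the HL-LHC. The upper bound in Eq. (7) then implies a standard deviation of at least 0.35 for any unbiased $thj$ estimator of $\tilde c$. With that efficiency, our observables cannot by themselves improve the combined limit $|\tilde c|<0.64$ of Ref. [3].

## 5 Conclusions

We have bounded the information on the $\mathcal{CP}$-odd top-Yukawa coupling that $thj$ production provides at linear order. In forward-jet events it is of the same order as the quadratic cross section, for any parton luminosities, and at large mass it is close to twice that cross section.

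Counting asymmetries lose this information because their variance is dominated by the $W$-exchange peak. Weighting events by the propagator ratio $d$ removes the peak. The resulting observables have closed-form sensitivities and improve on the best $thj$ asymmetry of Ref. [3] by factors of 3 to 290 in luminosity at our benchmark points. One of them measures $\kappa\sin\alpha$ independently of $\kappa\cos\alpha$.

Our lower bounds assume that $\tilde c$ is the only $\mathcal{CP}$-odd coupling. They do not include backgrounds, acceptance, neutrino reconstruction or higher-order corrections. A simulation of these effects, together with a more efficient $thj$ selection, is needed to turn the gain into an experimental limit.

## Appendix A: Angular averages

The slope of $O_L$ is $S_L=\frac23\,{\rm Im}\langle\Phi^\dagger B\sigma_yB\,(1-T)e\rangle$. With $\vec a=\hat y-n_y\vec n$ we have

$$B\sigma_yB\,(1-T)=\sqrt\tau\left[x_h\,\vec a\cdot\vec\sigma+i\eta(n_z\sigma_x-n_x\sigma_z)\right]+n_y\left[(x_t-\tau)\,\vec n\cdot\vec\sigma+\eta\right],$$

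$$\bar Z=\sqrt y\,x_h(1+\lambda^2)+\eta\left[\sqrt y(1-\lambda^2)n_z+\lambda(a_1+a_2)n_x+i\lambda(a_1-a_2)n_y\right].$$

We use $\langle n_in_k\rangle=\delta_{ik}/3$ and $d_1=\eta(1+\lambda^2)/(1-\tau)$. In units of $\lambda\sqrt y$, the imaginary part receives three contributions:

- The part of $\Phi$ without $Z$ gives the average of $\sqrt\tau\,\eta(2d-\rho)\,e^\dagger(n_z\sigma_x-n_x\sigma_z)e$, which is $4\sqrt\tau\,\nu a_1(1+\lambda^2)/(1-\tau)$.
- The $Z$ term with the first bracket gives $\sqrt\tau\,[\frac23x_h^2a_1(1+\lambda^2)+\nu(a_2+\lambda^2a_1)]$.
- The $Z$ term with the second bracket gives $\frac13(x_t-\tau)x_ha_1(1+\lambda^2)+\nu(a_2-a_1)$.

Their sum yields Eq. (12).

For Eq. (15), put $e'=(1-T)e$. Since $\det B=\sqrt\tau$,

$$d\,\det(\psi_0,X)=\sqrt\tau\left[(2d-\rho)\det(e,e')-Z\,e'_2\right].$$

In units of $-\lambda\sqrt y\,a_1(1+\lambda^2)$, the two terms in the bracket average to $4\nu/(1-\tau)$ and $x_h^2+\nu$. Their sum is $g$.

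## Appendix B: Proof of the lower bound in Eq. (17)

Fix $s$ and $\hat s$, with $\tau\le0.256$ and $r\ge8/9$, and drop the first factor of Eq. (4). Set $(G,k)=(2j/3,\,1/3)$ for $O_L$ and $(G,k)=(\eta x_h,\,1)$ for $O_T$. We first take $K=1$. All estimates hold for both light-quark types, and hence for any mixture.

Since $y+\lambda^2=r(1+\lambda^2)$, Eq. (5) gives $\sigma_{\rm quad}\le Nr$.

**Slope.** We have $x_h\ge x_t-\tau\ge\eta$. The coefficients of $a_1$ and $a_2$ in Eqs. (11) and (12) are therefore non-negative, and the cell slope is at least $\lambda y^{3/2}(1+\lambda^2)G$.

For $u\le9$ we have $\lambda^2\le0.504$ and $y\ge r(1-\lambda^2/8)$, which imply $y^3(1+\lambda^2)\ge r^3$. Correctly assigned events thus give a slope of at least

$$r^{3/2}\sqrt{\rho\tau/2}\;G\int_0^9\frac{u\,du}{(1+u)^3}=0.405\,r^{3/2}\sqrt{\rho\tau/2}\;G. \tag{19}$$

**Variance.** The three terms of $H$ are non-negative, so $H$ is largest at $y=1$. Expanding Eq. (14) there gives $(1-\tau)^2H/\tau=\sum_iP_i\,\omega^i$, with $\omega=\rho u/2$ and

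$$\begin{aligned}P_0&=0.03315+0.2188\tau-0.9666\tau^2+0.1826\tau^3+0.0088\tau^4,\\P_1&=0.08333+0.9862\tau-2.7887\tau^2+0.1537\tau^3-0.2869\tau^4+0.0350\tau^5,\\P_2&=0.1667\tau+2.1544\tau^2-3.0568\tau^3+1.2085\tau^4-0.4432\tau^5+0.0263\tau^6,\\P_3&=0.0833\tau^2+1.2013\tau^3-0.0494\tau^4+0.0882\tau^5+0.0263\tau^6 .\end{aligned}$$

The integrals $\int_0^9u^{i+1}(1+u)^{-4}du$ equal $0.162$, $0.243$, $0.7546$ and $3.543$ for $i=0,\dots,3$. Correctly assigned events therefore have variance at most $k\tau P/(1-\tau)^2$, where, after rounding upwards and dropping a negative remainder,

$$P=0.0098+0.094\,\tau-0.223\,\tau^2 .$$

**Bounds on $G$.** Let $\hat N=N/(1-\tau)^2$, which decreases from $1/2$ as $\tau$ grows.

For $M_{th}>620$ GeV we have $\tau<0.077$. Both $\eta$ and $x_h$ decrease with $\tau$, so $\eta^2x_h^2\ge0.0444$ and $G^2/(k\hat N)\ge0.0888$.

For lower masses, expanding $j$ and dropping positive terms gives

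$$j\ge\sqrt\tau\,(0.5833-1.098\tau-0.822\tau^2)+\tfrac1{12}-\tfrac\tau6 .$$

The right-hand side is concave, so it suffices to evaluate it at the ends of each interval:

| $\tau$ | $j\ge$ | $\hat N\le$ |
|---|---|---|
| $[0.076,\,0.2]$ | 0.1979 | 0.500 |
| $[0.2,\,0.24]$ | 0.1767 | 0.401 |
| $[0.24,\,0.256]$ | 0.1663 | 0.364 |

In all three intervals $G^2/(k\hat N)=4j^2/(3\hat N)\ge0.1012$.

**Wrongly assigned events.** Primes denote true variables. An event observed at $u\le9$ has $Q'^2=\hat s-s-um_W^2$. Hence

$$\lambda'^2\ge7.49,\qquad y'\le\rho\tau/2,\qquad (1+u')^{-2}\le8.6\times10^{-4}\,\tau^2 .$$

We bound the three terms of $\psi_0$ in Eq. (3). For this we use $d\ge\xi\lambda'^2$, $|e|^2\le1+\lambda'^2$, $|\epsilon|^2\le\xi\tilde\xi$, $\langle\xi^{-2}\rangle=1/\tau$ and $\langle\xi^{-1}\rangle\le\tau^{-1/2}$. Divided by $1+\lambda'^2$, the mean squared norms are at most

$$N+4\tau\le1.15^2,\qquad\frac{\rho^2}{\lambda'^4}\le0.06^2,\qquad\frac{y'(1+\lambda'^2)}{\sqrt\tau\,\lambda'^4}+\frac{(1+y'^2)\,x_t}{\lambda'^2(1+\lambda'^2)}\le0.17^2 .$$

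The triangle inequality gives $\langle|\psi_0|^2\rangle\le2(1+\lambda'^2)$, and Eq. (5) gives $\langle|X|^2\rangle\le(1+\lambda'^2)/2$.

The observed weight obeys $d\sqrt{1+\lambda^2}\le2.15$. Also $\int_0^9u(1+u)^{-2}du<1.403$ and $\int_0^9\sqrt u\,(1+u)^{-1}du<3.502$. These events therefore add at most $0.0112\,k\tau^2$ to the variance. By the Cauchy–Schwarz inequality they change the slope by at most $0.013\,k\tau^2$, which is below 3.2% of Eq. (19).

**Result.** The total slope is at least $\mathcal S$ and the total variance is at most $\mathcal V$, where

$$\mathcal S=0.968\times0.405\;r^{3/2}\sqrt{\rho\tau/2}\;G,\qquad\mathcal V=\frac{k\tau\bar P}{(1-\tau)^2},\qquad\bar P=P+0.0112\,\tau(1-\tau)^2 .$$

We have $\bar P\le0.0213$ throughout, and $\bar P\le0.0165$ for $\tau\le0.077$. Hence

$$\frac{\mathcal S^2}{\mathcal V\,Nr}\ge0.0265\,\frac{G^2}{k\hat N\bar P}\ge\begin{cases}0.1259,&M_{th}\le620\text{ GeV},\\0.142,&M_{th}>620\text{ GeV}.\end{cases}$$

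Finally, choose $K=\mathcal S/\mathcal V$ and integrate over $s$ and $\hat s$ with the non-negative luminosities. The slope is at least $\int\mathcal S^2/\mathcal V$, and the variance is at most the same integral. Therefore $F[O]\ge\int\mathcal S^2/\mathcal V\ge\sigma_{\rm quad}/8$.
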